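\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}

\begin{document}

\begin{center}
{\Large\bf A short derivation of the Smoluchowski PDE\\[3pt]
from coagulating Brownian particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\section{Introduction}

A kinetic equation replaces the individual encounters in a large system of particles by a product of densities. Most of the labour in deriving such an equation goes into justifying this replacement. For coagulation in a colloid, the equation is Smoluchowski's, and its derivation for Brownian particles whose diffusion rate depends on their mass is due to Hammond and Rezakhanlou \cite{HR}. This paper gives a short proof of their theorem. The proof never follows more than three particles at once, and it follows three only while their masses stay below a fixed level. As a result, it needs no assumption on how the rates of diffusion and coagulation vary with mass.

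Fix a dimension $d\ge3$. The Smoluchowski system for the densities $f_n(x,t)\ge 0$ of particles of mass $n\in\N=\{1,2,\dots\}$ is
\begin{equation}\label{pde}
\partial_t f_n=d(n)\Delta f_n+Q_1^n(f)-Q_2^n(f),\qquad f_n(\cdot,0)=h_n,
\end{equation}
where
\[
Q_1^n(f)=\frac12\sum_{m=1}^{n-1}\beta(m,n-m)f_mf_{n-m},\qquad
Q_2^n(f)=f_n\sum_{m=1}^\infty\beta(n,m)f_m .
\]
We call $f$ a weak solution if, for every $n$, the functions $f_n$, $Q_1^n(f)$ and $Q_2^n(f)$ are locally integrable on $\R^d\times[0,\infty)$ and
\begin{equation}\label{weak}
\int J(x,0)h_n\,dx+\iint\Big[f_n\big(\partial_t+d(n)\Delta\big)J+\big(Q_1^n(f)-Q_2^n(f)\big)J\Big]dx\,dt=0
\end{equation}
for all test functions $J\in C_c^\infty(\R^d\times[0,\infty))$.

The microscopic model is built from the following data:
\begin{itemize}
\item diffusion rates $d:\N\to(0,\infty)$ and reaction strengths $\alpha:\N^2\to[0,\infty)$;
\item a continuous function $V:\R^d\to[0,\infty)$ of integral one, vanishing for $|x|\ge R$;
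\item initial densities $h_n\ge0$ with $Z=\sum_n\int h_n\in(0,\infty)$.
\end{itemize}
There are $N$ particles at the outset, and the range of interaction $\e$ is determined by
\[
\kappa:=\e^{d-2}=Z/N .
\]
Particle $i\in\{1,\dots,N\}$ has location $x_i(t)$ and mass $m_i(t)$. The pairs $(x_i(0),m_i(0))$ are independent, with density $h_n(x)/Z$ at $(x,n)$. The locations obey $dx_i=\sqrt{2d(m_i)}\,dB_i$, for independent standard Brownian motions $B_i$. Each unordered pair $\{i,j\}$ coagulates at rate
\[
\lambda_{ij}=\e^{-2}V_{m_i,m_j}\Big(\frac{x_i-x_j}\e\Big),\qquad
V_{n,m}(x):=\tfrac12\big[\alpha(n,m)V(x)+\alpha(m,n)V(-x)\big].
\]
When it does so, $(m_i,m_j)$ becomes $(m_i+m_j,0)$ with probability $m_i/(m_i+m_j)$, and $(0,m_i+m_j)$ otherwise. A particle of mass zero neither moves nor reacts. The particles of positive mass then form exactly the process of \cite{HR}. The labelling, which is that of \cite{H}, makes every path $x_i(\cdot)$ continuous. We write $\E_N$ for the expectation.

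The macroscopic coagulation rates are
\begin{equation}\label{beta}
\beta(n,m)=\int V_{n,m}\,(1+u_{n,m})\,dx,
\end{equation}
where $u_{n,m}$ is the unique solution, vanishing at infinity, of
\begin{equation}\label{cell}
\big(d(n)+d(m)\big)\Delta u_{n,m}=V_{n,m}\,(1+u_{n,m}).
\end{equation}
This solution is constructed in Section~\ref{pot}. If $V$ is even and $\alpha$ is symmetric, as is tacit in \cite{HR}, then $V_{n,m}=\alpha(n,m)V$ and these are the formulas given there. In general, the dynamics depends on $V$ and $\alpha$ only through the $V_{n,m}$.

The empirical measures are
\[
g_n(dx,t)=\kappa\sum_i\one\{m_i(t)=n\}\,\delta_{x_i(t)}(dx).
\]
Let $\cP_N$ be the law of the measure $\sum_n g_n(dx,t)\times\delta_n\times dt$ on $\R^d\times\N\times[0,\infty)$. As in \cite{HR}, measures carry the vague topology. Finally, let $G(x)=c_d|x|^{2-d}$ be the fundamental solution of $-\Delta$, and let $\varrho=\sum_n nh_n$.

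\begin{theorem}\label{main}
Let $d\ge3$, and let $d(\cdot)$ and $\alpha$ be arbitrary. Suppose that each $h_n$ is locally bounded and that
\begin{equation}\label{energy}
\cE:=\iint\varrho(x)\varrho(y)G(x-y)\,dx\,dy<\infty .
\end{equation}
Then $\{\cP_N\}$ is tight. Each of its limit points is carried by the measures $\sum_n f_n(x,t)\,dx\times\delta_n\times dt$ for which $f$ is a weak solution of \eqref{pde}, with $\beta$ given by \eqref{beta}.
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item This statement contains Theorem 1.1 of \cite{HR}. There the $h_n$ are continuous, and the first condition on the initial data places the function $z\mapsto\iint\varrho(x)\varrho(y)G(x-y+z)\,dx\,dy$ in $L^\infty_{loc}$. By Fatou's lemma this function is lower semicontinuous, so it is finite at $z=0$. This is \eqref{energy}.
\item The other two conditions on the initial data in \cite{HR} are not needed. Nor is the hypothesis that links $\alpha$ to $d(\cdot)$ through a majorant $\gamma$, which forces $\alpha(n,m)$ to grow at most linearly in $m$.
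\end{itemize}

We now describe earlier work and what is taken from it. Lang and Nguyen \cite{LN} treated hard spheres with a common diffusion rate by means of the BBGKY hierarchy, and Sznitman \cite{S} treated annihilating spheres. The proof in \cite{HR} was shortened by Yaghouti, Rezakhanlou and Hammond \cite{YRH}, whose paper is the closest to this one. They allow real masses, and replace the inductions of \cite{HR} by weighted correlation bounds for two, three and four particles. They assume that $d(\cdot)$ and $\alpha$ are bounded and satisfy a compatibility condition. Hammond's survey \cite{H} explains the derivation of \cite{HR} and obtains its key estimates probabilistically.

The idea of applying It\^o's formula to a sum over pairs built from $u_{n,m}$ comes from \cite{HR}, and our Lemma~\ref{heavy} is their Lemma 3.4. Lemma~\ref{light}(a) is a version for bounded masses of the Green function bounds of \cite{HR,YRH}. The use of such a bound to put the limiting densities in $L^p$ comes from \cite{YRH}, as does the truncation of the loss term in mass. The interpretation of $u_{n,m}$ by killed Brownian motion appears in \cite{H}, and localised correctors are familiar from homogenisation \cite{CM}. Everything that we use from these sources is proved below. The new ingredient is the treatment of interference by a third particle, in Lemma~\ref{light}(b) and Subsection~\ref{terms}. The next section explains it and gives the plan of the paper.

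\section{A sketch of the argument}\label{sketch}

We begin with some notation. Particle labels in a multiple sum are distinct, and the sum is over ordered tuples. We write $\cN_{ij}(t)=\cN_{ji}(t)$ for the indicator that $i$ and $j$ have coagulated with each other by time $t$. This process has intensity $\lambda_{ij}$. In an integral against $d\cN_{ij}$, masses are evaluated just before the jump. There are at most $N$ coagulations in all, and each occurs between particles at distance at most $R\e$. Fix a smooth radial probability density $\eta$ supported in the unit ball, and set $\eta^\delta=\delta^{-d}\eta(\cdot/\delta)$.

Given a test function $J$ and masses $n,m$, put
\[
J_{ij}(t)=J(x_i(t),t)\,\one\{m_i(t)=n,\ m_j(t)=m\}
\]
and
\begin{align*}
\cC_{n,m}&=\kappa\sum_{i,j}\int_0^\infty J_{ij}\,d\cN_{ij},\\
\cB^\delta_{n,m}&=\int_0^\infty\!\!\iint J(x,t)\,\eta^\delta(x-y)\,g_n(dx,t)\,g_m(dy,t)\,dt .
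\end{align*}
The first quantity counts coagulations, and the second is a smoothed product of densities. The Stosszahlansatz states that $\cC_{n,m}$ is close to $\beta(n,m)\cB^\delta_{n,m}$ when $N$ is large and $\delta$ is small.

To prove it, we apply It\^o's formula to $X=\kappa^2\sum_{i,j}J_{ij}\,\psi(x_i-x_j)$. Roughly, $\kappa\psi$ is the probability that an isolated pair coagulates before it separates to distance $\delta$. The function $\psi$ is non-negative and compactly supported, and its norms can be read off by scaling. It replaces the difference of two translates of $u_{n,m}$ used in \cite{HR,YRH}, so that no pointwise estimates on such differences are required. The diffusion and coagulation of the pairs themselves contribute $\beta(n,m)\cB^\delta_{n,m}-\cC_{n,m}$ to the increment of $X$.

The difficulty is that the summand $(i,j)$ also jumps when $i$ coagulates with some third particle $k$, whose mass may be huge. In \cite{HR,YRH}, these jumps are split into a compensator and a martingale. The compensator calls for a correlation bound on three particles, and the variance of the martingale calls for one on four. In both, the mass of $k$ is unrestricted, and this is where hypotheses on $\alpha$ and $d(\cdot)$ enter.

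We bound the jumps themselves. Only the first $\max\{n,m\}$ coagulations of particle $i$ matter, so it is enough to examine its surroundings at that many stopping times. If $i$ has only one neighbour of bounded mass within range of $\psi$, then the jump is at most of order $\kappa$, and it vanishes unless $k$ is heavy. Coagulations with heavy particles are rare, by an estimate on pairs. It remains to control the presence of two neighbours of bounded mass at a stopping time, and this question involves only finitely many diffusion rates. Inequality \eqref{key} expresses this alternative.

Section~\ref{stoss} carries out the argument. Section~\ref{dens} proves tightness and shows that the limiting densities are locally square integrable. Section~\ref{derive} identifies the equation, and Section~\ref{pot} solves \eqref{cell}.

Throughout, $L\in\N$ is a cutoff in mass. A particle is \emph{light} if its mass lies in $\{1,\dots,L\}$, and \emph{heavy} if its mass exceeds $L$. A particle that is not light can never become light. Constants $C$ and $c>0$ may depend on the data of the model and on $n$, $m$ and $J$, but not on $N$, $\delta$ or $L$. Constants $C_L$ may also depend on $L$.

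\section{Proving the Stosszahlansatz}\label{stoss}

Fix $n$, $m$ and $J$, and choose $T$ so that $J(\cdot,t)=0$ for $t\ge T$. We may suppose that $V_{n,m}\not\equiv0$, since otherwise $\cC_{n,m}$ and $\beta(n,m)$ both vanish. Write
\[
u=u_{n,m},\qquad \beta=\beta(n,m),\qquad D=d(n)+d(m),\qquad \ell=\max\{n,m\}.
\]
For $R\e\le\delta\le1$, define
\begin{equation}\label{psi}
\mu^\e(x)=\e^{-d}\big[V_{n,m}(1+u)\big](x/\e),\qquad
\psi=D^{-1}\big(G-G*\eta^\delta\big)*\mu^\e .
\end{equation}
By Lemma~\ref{corr} below, $\psi$, $\nabla\psi$ and $\Delta\psi$ are continuous and compactly supported, and so are uniform limits of their mollifications. No other derivative of $\psi$ will appear, so we may compute as though $\psi$ were smooth.

The process $X=\kappa^2\sum_{i,j}J_{ij}\,\psi(x_i-x_j)$ vanishes at time $T$. It\^o's formula gives
\begin{equation}\label{ito}
\begin{split}
&\kappa^2\sum_{i,j}\int_0^T J_{ij}\Big[\psi(x_i-x_j)\,d\cN_{ij}-D\Delta\psi(x_i-x_j)\,dt\Big]\\
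&\qquad=X(0)+A+S+M ,
\end{split}
\end{equation}
where the terms on the right are as follows.
\begin{itemize}
\item $A$ collects the drift terms in which a derivative falls on $J$:
\[
A=\kappa^2\sum_{i,j}\int_0^T\one\{m_i=n,m_j=m\}
\Big[\psi\,\big(\partial_t+d(n)\Delta\big)J+2d(n)\nabla\psi\cdot\nabla J\Big]dt,
\]
with $J$ evaluated at $(x_i,t)$ and $\psi$ at $x_i-x_j$.
\item $S$ is the sum over $(i,j)$ of those jumps of $\kappa^2J_{ij}\psi(x_i-x_j)$ that are caused by the coagulation of a pair other than $\{i,j\}$.
\item $M=\sum_i\int_0^T\sqrt{2d(m_i)}\,\nabla_{x_i}X\cdot dB_i$, with $d(0)=0$.
\end{itemize}
We will show that, for every $L\ge\ell$ and all sufficiently large $N$ (depending on $\delta$),
\begin{equation}\label{goal}
\E_N|X(0)|+\E_N|A|\le C\delta,\qquad
\E_N|S|\le\frac CL+C_L\delta^2,\qquad
\E_NM^2\le C\kappa .
\end{equation}

\subsection{Lemmas on heavy and light particles}

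Two estimates on the particle system are needed.

\begin{lemma}\label{heavy}
Let $H_L$ be $\kappa$ times the number of coagulations in which an incoming particle is heavy. Then $\E_NH_L\le C/L$.
\end{lemma}

\begin{lemma}\label{light}
Choose $r\in\{2,3\}$ distinct labels. Let $\bx(t)\in\R^{rd}$ be the vector of their locations, and let $\zeta$ be the first time at which one of them is not light. For each bounded open set $\Omega\subset\R^{rd}$, there is a constant $C_L$ with the following properties.
\begin{itemize}
\item[(a)] If $F\ge0$ is Borel and vanishes outside $\Omega$, then
\[
\E_N\int_0^\zeta F(\bx(t))\,dt\le C_L\|F\|_1 .
\]
\item[(b)] If $F\in C_c^\infty(\Omega)$ is non-negative and $\tau$ is a bounded stopping time of the whole system, then
\[
\E_N\big[F(\bx(\tau));\,0<\tau\le\zeta\big]\le C_L\Big(\|F\|_1+\sum_{a=1}^r\|\Delta_aF\|_1\Big),
\]
where $\Delta_a$ is the Laplacian in the $a$-th location.
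\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{heavy}]
The function $W=G*\eta^\e$ is smooth, bounded and superharmonic, and $W\le G$. Moreover, $\kappa W(x)=(G*\eta)(x/\e)\ge c$ for $|x|\le R\e$.

Fix $i\ne j$ and apply the generator to $Y=m_im_jW(x_i-x_j)$. The diffusion makes a non-positive contribution. A coagulation of $i$ with some $k\ne j$ contributes nothing, because the mean mass of $i$ afterwards is $\frac{m_i}{m_i+m_k}(m_i+m_k)=m_i$. The same holds with $i$ and $j$ interchanged. A coagulation of $i$ with $j$ sends $Y$ to zero. Thus the drift of $Y$ is at most $-\lambda_{ij}Y$.

Given the initial configuration, all masses and rates are bounded, so Dynkin's formula applies. Since $Y\ge0$, it yields
\[
\frac c\kappa\,\E_N\int_0^\infty m_im_j\,d\cN_{ij}\le\E_N\int_0^\infty\lambda_{ij}Y\,dt\le\E_NY(0)\le\frac{\cE}{Z^2}.
\]
Summing over pairs and using $\kappa N=Z$, we get $\kappa\,\E_N\sum_{i,j}\int m_im_j\,d\cN_{ij}\le\cE/c$. Each coagulation counted by $H_L$ has $m_im_j>L$.
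\end{proof}

\begin{proof}[Proof of Lemma \ref{light}]
(a) The claim compares two measures on $\Omega$, so we may take $F\in C_c^\infty(\Omega)$. Let $p_t$ be the kernel of $e^{t\Delta}$ on $\R^d$. For $\bn\in\{1,\dots,L\}^r$, the fundamental solution of $-\sum_ad(n_a)\Delta_a$ is
\[
G_\bn(\mathbf z)=\int_0^\infty\prod_{a=1}^r p_{d(n_a)t}(z_a)\,dt
=c_\bn\Big(\sum_{a=1}^r\frac{|z_a|^2}{d(n_a)}\Big)^{1-rd/2}.
\]
These finitely many kernels are comparable. Hence there is $\theta=\theta_L\in(0,1)$ such that $\theta G_{\bn'}\le G_\bn$ for all $\bn$ and $\bn'$.

Let $\bn(t)$ be the vector of masses of the chosen particles, and $|\bn(t)|$ its sum. Set
\[
U(t)=\theta^{|\bn(t)|}\,\big(G_{\bn(t)}*F\big)(\bx(t))\quad\text{for }t<\zeta,\qquad U(t)=0\quad\text{for }t\ge\zeta .
\]
Any change of $\bn(t)$ before time $\zeta$ raises $|\bn(t)|$ by at least one, so $U$ has no upward jumps. Between jumps and before $\zeta$, its drift is $-\theta^{|\bn(t)|}F(\bx(t))$. As $U\ge0$, we obtain
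\[
\theta^{rL}\,\E_N\int_0^\zeta F(\bx(t))\,dt\le\E_NU(0)
\le Z^{-r}\sum_\bn\int F(\mathbf y)\int_0^\infty\prod_{a=1}^r\big(p_{d(n_a)t}*h_{n_a}\big)(y_a)\,dt\,d\mathbf y .
\]
If $h$ is integrable and locally bounded, then $p_t*h$ is at most a constant multiple of $\min\{1,t^{-d/2}\}$ on any given bounded set. Indeed, $p_t\le t^{-d/2}$ everywhere, and $p_t(z)$ is bounded uniformly over $t>0$ and $|z|\ge1$. The inner integral above is therefore bounded on $\Omega$, which proves (a).

(b) Since $F\ge0$, the left-hand side is at most $\E_N[F(\bx(\tau\wedge\zeta));\zeta>0]$. The path $\bx$ has no jumps, so by It\^o's formula this expectation equals
\[
\E_N\big[F(\bx(0));\zeta>0\big]+\E_N\int_0^{\tau\wedge\zeta}\sum_{a=1}^r d(n_a(t))\,\Delta_aF(\bx(t))\,dt .
\]
The first term is at most $C_L\|F\|_1$, because $h_1,\dots,h_L$ are locally bounded. To bound the second, apply (a) to each $|\Delta_aF|$.
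\end{proof}

\subsection{Bounds on the function $\psi$}

\begin{lemma}\label{corr}
The functions $\psi$, $\nabla\psi$ and $\Delta\psi$ are continuous and vanish for $|x|>2\delta$. They satisfy
\begin{gather}
D\Delta\psi=\eta^\delta*\mu^\e-\mu^\e,\label{c1}\\
0\le\kappa\psi\le1,\qquad \big|\kappa\psi(x)+u(x/\e)\big|\le C\kappa\delta^{2-d},\label{c2}\\
\|\psi\|_1\le C\delta^2,\qquad\|\nabla\psi\|_1\le C\delta,\qquad\|\Delta\psi\|_1\le C,\label{c3}\\
\|\psi\|_2^2+\|\nabla\psi\|_2^2\le C/\kappa .\label{c4}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma~\ref{scat}, $\mu^\e$ is continuous and non-negative. It has integral $\beta$ and vanishes for $|x|\ge R\e$. Since $G$ is superharmonic, and harmonic away from the origin, the function $\Gamma=G-G*\eta$ is non-negative and vanishes outside the unit ball. Both $\Gamma$ and $\nabla\Gamma$ are integrable, and
\[
G-G*\eta^\delta=\delta^{2-d}\,\Gamma(\cdot/\delta).
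\]
Inserting this in \eqref{psi} gives the claims about continuity and support, the inequality $\psi\ge0$, and \eqref{c1} and \eqref{c3}.

By Lemma~\ref{scat} and scaling, $\kappa D^{-1}G*\mu^\e=-u(\cdot/\e)\le1$. Hence
\[
0\le-u(\cdot/\e)-\kappa\psi=\kappa D^{-1}G*\eta^\delta*\mu^\e\le C\kappa\delta^{2-d},
\]
which proves \eqref{c2}. Finally, the left-hand side of \eqref{c4} equals $\int\psi\,(\psi-\Delta\psi)$, which is at most $\kappa^{-1}(\|\psi\|_1+\|\Delta\psi\|_1)$.
\end{proof}

\subsection{Estimating the error terms}\label{terms}

Fix a smooth, compactly supported $\chi:\R^d\to[0,1]$ that equals one within distance $2$ of the support of every $J(\cdot,t)$.

\subsubsection{The case of $X(0)$ and $A$}
Local boundedness of $h_n$ and $h_m$ gives $\E_N|X(0)|\le C\|\psi\|_1$. For $A$, apply Lemma~\ref{light}(a) to each pair, with $L=\ell$ and $F(x,y)=\chi(x)(\psi+|\nabla\psi|)(x-y)$. This gives $\E_N|A|\le C(\|\psi\|_1+\|\nabla\psi\|_1)$. The first bound in \eqref{goal} now follows from \eqref{c3}.

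\subsubsection{The case of $S$}
Let $L\ge\ell$, and put $\phi(x)=\frac12(\psi(x)+\psi(-x))$. By Lemma~\ref{scat}, $u$ is continuous and strictly negative. So \eqref{c2} provides $c\in(0,1)$ such that, for large $N$,
\begin{equation}\label{lower}
\kappa\phi(x)\ge c\qquad\text{whenever }|x|\le R\e .
\end{equation}

Suppose that $i$ coagulates with $k$ at time $\tau$. For $j\ne i$, set
\[
a_j=\kappa\,\phi\big(x_i(\tau)-x_j(\tau)\big)\,\one\{i\text{ and }j\text{ are light just before }\tau\}\in[0,1].
\]
For $j\ne k$, the summands $(i,j)$ and $(j,i)$ of $X$ can jump at time $\tau$ only if $i$ and $j$ were both light. The total size of these jumps is thus at most $2\|J\|_\infty\,\kappa\,\chi(x_i)\sum_{j\ne k}a_j$. We claim that
\begin{equation}\label{key}
\sum_{j\ne k}a_j\le\one\{k\text{ is heavy just before }\tau\}+\frac1c\sum_{j<l}a_ja_l ,
\end{equation}
where $j$ and $l$ on the right range over all labels other than $i$. We may assume that $i$ is light, since otherwise every $a_j$ is zero. If $k$ is light, then $a_k\ge c$ by \eqref{lower}, and the products that contain $a_k$ already give the bound. If $k$ is heavy, we use
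\[
\sum_ja_j-\sum_{j<l}a_ja_l\le1,
\]
which is Bonferroni's inequality for independent events of probabilities $a_j$. This proves \eqref{key}.

Let $\tau_{i,s}\in(0,\infty]$ be the time of the $s$-th coagulation of particle $i$. After $\ell$ coagulations, its mass is zero or exceeds $\ell$, and it plays no further part in $X$. Summing \eqref{key} over $i$ and over those $s\le\ell$ with $\tau_{i,s}\le T$, we find that
\[
|S|\le CH_L+C\kappa^3\sum_{s=1}^\ell\sum_{i,j,l}
F\big(x_i(\tau_{i,s}),x_j(\tau_{i,s}),x_l(\tau_{i,s})\big)\,\one\{\tau_{i,s}\le T\wedge\zeta_{ijl}\}.
\]
Here $\zeta_{ijl}$ is the first time at which one of $i,j,l$ is not light, and
\[
F(x,y,z)=\chi(x)\,\phi(x-y)\,\phi(x-z).
\]
By the product rule and \eqref{c3},
\[
\|F\|_1+\sum_{a=1}^3\|\Delta_aF\|_1
\le C\Big[\big(\|\phi\|_1+\|\nabla\phi\|_1\big)^2+\|\phi\|_1\|\Delta\phi\|_1\Big]\le C\delta^2 .
\]
Lemma~\ref{light}(b), with $\tau=\tau_{i,s}\wedge T$, bounds the mean of each summand by $C_L\delta^2$. There are at most $\ell N^3$ summands, and $\kappa^3N^3=Z^3$. Together with Lemma~\ref{heavy}, this gives the second bound in \eqref{goal}.

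\subsection{The Brownian martingale}

Let $b(x)=(\psi+|\nabla\psi|)(x)+(\psi+|\nabla\psi|)(-x)$. Then
\[
|\nabla_{x_i}X|\le C\kappa^2\chi(x_i)\sum_{j\ne i}b(x_i-x_j)\,\one\big\{m_i,m_j\in\{n,m\}\big\}.
\]
Expand the square of this sum. Apply Lemma~\ref{light}(a) with $L=\ell$, taking $r=2$ for the diagonal terms and $r=3$ for the others. By \eqref{c3} and \eqref{c4},
\[
\E_NM^2\le2D\,\E_N\int_0^T\sum_i|\nabla_{x_i}X|^2dt
\le C\kappa^4\big(N^2\|b\|_2^2+N^3\|b\|_1^2\big)\le C\kappa .
\]
All of \eqref{goal} is now proved.

\subsection{Assembling the estimates}

\begin{prop}\label{sz}
For all masses $n,m$ and every test function $J$,
\[
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\E_N\big|\cC_{n,m}-\beta(n,m)\cB^\delta_{n,m}\big|=0 .
\]
\end{prop}

\begin{proof}
Fix $\delta$. We write $o(1)$ for a quantity that tends to zero as $N\to\infty$, uniformly over realisations. Put $w_{ij}=1+u((x_i-x_j)/\e)\in[0,1]$.

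By \eqref{c2}, $\kappa\psi(x_i-x_j)=1-w_{ij}+o(1)$. Since there are at most $N$ coagulations,
\[
\kappa^2\sum_{i,j}\int_0^TJ_{ij}\,\psi(x_i-x_j)\,d\cN_{ij}
=\cC_{n,m}-\kappa\sum_{i,j}\int_0^TJ_{ij}w_{ij}\,d\cN_{ij}+o(1).
\]
Next, $\eta^\delta*\mu^\e\to\beta\eta^\delta$ uniformly, and $\kappa\mu^\e(x_i-x_j)=w_{ij}\lambda_{ij}$ when $(m_i,m_j)=(n,m)$. The terms $i=j$, which occur in $\cB^\delta_{n,m}$ if $n=m$, contribute at most $C\kappa\delta^{-d}$. Hence, by \eqref{c1},
\[
\kappa^2\sum_{i,j}\int_0^TJ_{ij}\,D\Delta\psi(x_i-x_j)\,dt
=\beta\cB^\delta_{n,m}-\kappa\sum_{i,j}\int_0^TJ_{ij}w_{ij}\lambda_{ij}\,dt+o(1).
\]
The identity \eqref{ito} therefore reads
\[
\cC_{n,m}-\beta\cB^\delta_{n,m}=X(0)+A+S+M+M'+o(1),
\]
where $M'=\kappa\sum_{i,j}\int_0^TJ_{ij}w_{ij}\,(d\cN_{ij}-\lambda_{ij}\,dt)$. This martingale is a compensated sum of at most $N$ jumps, each of size at most $2\kappa\|J\|_\infty$, so that $\E_N(M')^2\le C\kappa$. By \eqref{goal},
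\[
\limsup_{N\to\infty}\E_N\big|\cC_{n,m}-\beta\cB^\delta_{n,m}\big|\le C\delta+\frac CL+C_L\delta^2 .
\]
Let $\delta\downarrow0$, and then $L\to\infty$.
\end{proof}

\section{Square integrability of the macroscopic densities}\label{dens}

The quantity $\cB^\delta_{n,m}$ multiplies two measures taken at the same time. To pass to the limit in it, we need a finer topology than that of measures on space-time.

Let $\mathcal M$ be the compact metrisable space of measures on $\R^d\times\N$ of total mass at most $Z$. Let $\cX$ be the space of measurable paths $g:[0,\infty)\to\mathcal M$, identified when they agree almost everywhere. Write $\langle\varphi,\nu\rangle=\int\varphi\,d\nu$. We give $\cX$ the topology generated by the coordinates
\[
g\mapsto\langle\varphi,g_n(\cdot)\rangle\in L^1[0,T],
\]
where $n,T\in\N$ and $\varphi$ ranges over a countable, uniformly dense subset of $C_c^\infty(\R^d)$.

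If every coordinate of a sequence in $\cX$ converges, then a subsequence converges in $\mathcal M$ at almost every time. Thus $\cX$ is a closed subset of a countable product of $L^1$ spaces, and so is Polish. By bounded convergence, each $\cB^\delta_{n,m}$ is a bounded continuous function on $\cX$. For the same reason, the map that sends $g$ to $\sum_ng_n(dx,t)\times\delta_n\times dt$ is continuous.

\begin{lemma}\label{tight}
The laws $\cQ_N$ on $\cX$ of the empirical measures are tight. Under any limit point $\cQ$, almost surely, $g_n(dx,t)\,dt=f_n(x,t)\,dx\,dt$ with $f_n\in L^2_{loc}(\R^d\times[0,\infty))$ for every $n$.
\end{lemma}

\begin{proof}
For a test function $J$, It\^o's formula gives
\begin{equation}\label{one}
\begin{split}
\langle J(t),g_n(t)\rangle={}&\langle J(0),g_n(0)\rangle+\int_0^t\big\langle(\partial_s+d(n)\Delta)J(s),g_n(s)\big\rangle\,ds\\
&+K_J(t)+M_J(t).
\end{split}
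\end{equation}
Here $M_J$ is a Brownian integral with $\E_NM_J(t)^2\le C\kappa^2N\le C\kappa$. The process $K_J$ is the sum of the jumps. There are at most $N$ of these, so its total variation is at most $2Z\|J\|_\infty$.

Take $J(\cdot,t)=\varphi$ for $t\le T$. Then $\langle\varphi,g_n(\cdot)\rangle-M_J$ has supremum and total variation on $[0,T]$ bounded by a deterministic constant. By Helly's theorem, it lies in a fixed compact subset of $L^1[0,T]$. Also $M_J\to0$ in $L^1[0,T]$ in probability. Each coordinate is therefore tight, and hence so is $\{\cQ_N\}$.

Now let $B\subset\R^d$ be a ball. For $\delta\le1$, consider the bounded continuous function
\[
\Phi_\delta(g)=\int_0^T\!\!\int_B\big(\eta^\delta*g_n(t)\big)^2dx\,dt
\]
on $\cX$. Expand the square as a sum over two particles. To the off-diagonal terms, apply Lemma~\ref{light}(a) with $L=n$ and $F(y,z)=\int_B\eta^\delta(x-y)\eta^\delta(x-z)\,dx$. Since $\|F\|_1=|B|$, we obtain
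\[
\E_N\Phi_\delta\le\kappa ZT\|\eta^\delta\|_2^2+C,
\]
where $C$ depends on $B$ but not on $\delta$. Hence $\E_\cQ\Phi_\delta\le C$. By Fatou's lemma, $\liminf_{k\to\infty}\Phi_{1/k}<\infty$ almost surely under $\cQ$. On this event, a subsequence of $\eta^{1/k}*g_n$ converges weakly in $L^2(B\times[0,T])$, and its limit is a density for $g_n(dx,t)\,dt$ in the interior of this set. To finish, exhaust space-time by countably many such sets.
\end{proof}

\section{Passing to the PDE}\label{derive}

\begin{proof}[Proof of Theorem \ref{main}]
The law $\cP_N$ is the image of $\cQ_N$ under a continuous map. So $\{\cP_N\}$ is tight, and each of its limit points is the image of a limit point $\cQ$ of $\{\cQ_N\}$. We must show that the densities of Lemma~\ref{tight} form a weak solution, $\cQ$-almost surely.

Fix $n$ and $J$, and take $t=T$ in \eqref{one}, with $T$ so large that $J$ vanishes from time $T$ onwards. The disappearance of particles of mass $n$ contributes exactly $-\sum_m\cC_{n,m}$ to $K_J(T)$. A coagulation of $i$ and $j$ that creates such a particle contributes $\frac\kappa2[J(x_i,t)+J(x_j,t)]+O(\kappa\e)$. Thus, for $L\ge n$,
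\begin{equation}\label{jumps}
\Big|K_J(T)-\frac12\sum_{m=1}^{n-1}\cC_{m,n-m}+\sum_{m=1}^L\cC_{n,m}\Big|\le C\e+CH_L .
\end{equation}

Define a bounded continuous function on $\cX$ by
\begin{align*}
\Lambda_{L,\delta}={}&\int J(x,0)h_n\,dx+\int_0^T\big\langle(\partial_t+d(n)\Delta)J(t),g_n(t)\big\rangle\,dt\\
&+\frac12\sum_{m=1}^{n-1}\beta(m,n-m)\cB^\delta_{m,n-m}-\sum_{m=1}^L\beta(n,m)\cB^\delta_{n,m}.
\end{align*}
The variable $\langle J(0),g_n(0)\rangle$ has mean $\int J(x,0)h_n\,dx$ and variance at most $C\kappa$. Combine this with \eqref{one}, \eqref{jumps} and Lemma~\ref{heavy}, and apply Proposition~\ref{sz} to the finitely many pairs of masses involved. The result is
\[
\limsup_{\delta\downarrow0}\E_\cQ|\Lambda_{L,\delta}|
\le\limsup_{\delta\downarrow0}\limsup_{N\to\infty}\E_N|\Lambda_{L,\delta}|\le\frac CL .
\]

Under $\cQ$, all the densities lie in $L^2_{loc}$. So, for any masses $m$ and $m'$, almost surely,
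\[
\cB^\delta_{m,m'}=\iint Jf_m\,(\eta^\delta*f_{m'})\,dx\,dt\ \longrightarrow\ \iint Jf_mf_{m'}\,dx\,dt
\qquad\text{as }\delta\downarrow0 .
\]
Hence $\Lambda_{L,\delta}\to\Lambda_L$, where $\Lambda_L$ is the left-hand side of \eqref{weak} with the sum in $Q_2^n$ restricted to $m\le L$. By Fatou's lemma, $\E_\cQ|\Lambda_L|\le C/L$. In particular, $\Lambda_L\to0$ in probability.

If $J\ge0$, then $\Lambda_L$ decreases in $L$, so its limit is almost surely zero. By monotone convergence, $\iint JQ_2^n(f)<\infty$. Thus $Q_2^n(f)$ is almost surely locally integrable. For a general $J$, dominated convergence now shows that $\Lambda_L$ tends to the left-hand side of \eqref{weak}, which therefore vanishes almost surely.

Finally, choose a countable family of test functions such that every test function is a $C^2$ limit of members of the family with supports in a common compact set. Almost surely, \eqref{weak} holds for all $n$ and all $J$ in this family. It then holds for all $J$.
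\end{proof}

\section{Potential theory}\label{pot}

It remains to solve \eqref{cell}. We have used the following lemma with $q=V_{n,m}/(d(n)+d(m))$.

\begin{lemma}\label{scat}
Let $q:\R^d\to[0,\infty)$ be continuous and compactly supported. There is exactly one continuous function $u$ that vanishes at infinity and satisfies $\Delta u=q(1+u)$ in the sense of distributions. For this function,
\[
u=-G*\big(q(1+u)\big),\qquad -1<u\le0,\qquad u(x)=O(|x|^{2-d}).
\]
If $q\not\equiv0$, then $u<0$ everywhere.
\end{lemma}

\begin{proof}
Let $\xi$ be the Brownian motion with generator $\Delta$, and put $I_t=\int_t^\infty q(\xi_s)\,ds$. Since $\E_xI_0=G*q(x)<\infty$, the function $w(x)=\E_xe^{-I_0}$ takes values in $(0,1]$. Take expectations in the identity
\[
1-e^{-I_0}=\int_0^\infty q(\xi_t)\,e^{-I_t}\,dt .
\]
The Markov property gives $1-w=G*(qw)$. As $qw$ is bounded, non-negative and compactly supported, $u=w-1$ has all the stated properties.

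The difference $v$ of two solutions satisfies $\Delta v=qv$. It is thus subharmonic on the open set $\{v>0\}$, and it vanishes on the boundary of this set and at infinity. By the maximum principle, the set is empty. The same applies to $-v$, so $v=0$.
\end{proof}

\end{document}
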